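\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage[numbers,square,sort&compress]{natbib}

\newcommand{\so}{\scriptscriptstyle \rm I}
\newcommand{\st}{\scriptscriptstyle \rm I\hspace{-1pt}I}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\bt}{\bar t}
\newcommand{\bx}{\bar x}
\newcommand{\bs}{\bar s}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}
\newcommand{\bal}{\bar\alpha}
\newcommand{\bet}{\bar\eta}
\newcommand{\bxi}{\bar\xi}
\newcommand{\buc}{\bar{u}^{\scriptscriptstyle C}}
\newcommand{\bub}{\bar{u}^{\scriptscriptstyle B}}
\newcommand{\bvc}{\bar{v}^{\scriptscriptstyle C}}
\newcommand{\bvb}{\bar{v}^{\scriptscriptstyle B}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\TT}{\mathbf{T}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
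\numberwithin{equation}{section}

\begin{document}

\begin{center}
\begin{LARGE}
{\bf The $\mathfrak{gl}(2|1)$ Reshetikhin formula\\[2mm] as a spectral decomposition}
\end{LARGE}

\vspace{8mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
We give a short proof of the sum formula for the scalar product of generic Bethe vectors in
$\mathfrak{gl}(2|1)$-invariant models, including the determinant representation of the highest coefficient.
Both results are due to Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov. The scalar product is a matrix element
of the vacuum expectation value of a product of monodromy matrices. This finite matrix has explicit eigenvectors,
and its spectral decomposition gives the sum formula term by term. The proof starts from the $RTT$-relation.
It uses no action formulas, recursions or coproduct formulas for Bethe vectors.
\end{abstract}

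\section{Introduction}

In the algebraic Bethe ansatz, the scalar product of two generic Bethe vectors can be written as a sum over
partitions of their parameters. Each term is bilinear in a rational function called the highest coefficient.
For $\mathfrak{gl}(2)$-based models this sum formula goes back to \cite{Kor82,IzeK84}, and the highest coefficient is
Izergin's determinant \cite{Ize87}. Reshetikhin found the $\mathfrak{gl}(3)$ formula \cite{Res86}, whose highest coefficient
was evaluated in \cite{Whe12,BelPRS12}. Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov \cite{HutLPRS16} obtained the
$\mathfrak{gl}(2|1)$ formula and showed that its highest coefficient is a single determinant.

We know of two proofs of the $\mathfrak{gl}(2|1)$ sum formula. The original one \cite{HutLPRS16} composes three formulas for multiple
actions of monodromy matrix entries on Bethe vectors, and then removes the extra sums by a chain of rational identities.
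The simpler proof of \cite{HutLPRS17} applies to every $\mathfrak{gl}(m|n)$, and its scheme has since been used for other algebras \cite{LiaPR25}.
It first determines how the scalar product depends on the vacuum eigenvalues, and then finds the coefficients from the coproduct
formula for Bethe vectors. The last step is short, but the coproduct and action formulas come from the current presentation
of the Yangian double \cite{HutLPRS17a}. (For $\mathfrak{gl}(2|1)$ the coproduct formula can also be deduced from the action
formulas \cite{Fuk17}.) For the highest coefficient this method gives recursions, so the determinant needs a further argument.

Our aim is to prove both the sum formula and the determinant directly from the definitions. We take one auxiliary
space for each Bethe parameter and consider the numerical matrix
\[
M=\langle0|T_1(w_1)\cdots T_N(w_N)|0\rangle .
\]
The scalar product is a matrix element of $M$. The $RTT$-relation lets us order the factors as we please, and suitable orderings
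exhibit all the eigenvectors of $M$. Every eigenvector contributes at most one term to the sum formula, and the two highest coefficients
in that term are components of the right and left eigenvectors. All calculations use one two-term exchange rule.
The only facts taken without proof are the Yang--Baxter equation and the Laplace and Cauchy formulas for determinants.

Several of the ingredients are known. The closest precedent is Ovchinnikov's derivation of the $\mathfrak{gl}(2)$ sum formula for spin chains
\cite{Ovc00}, which rewrites the scalar product as a matrix element in the auxiliary spaces and applies a factorizing operator there.
Reshetikhin's diagrammatic argument \cite{Res86}, explained in \cite{Whe12}, also treats the highest coefficient as a lattice partition function.
Our eigenvectors are essentially the $F$-basis of \cite{MaiS96,AlbBFR00,YanZZ04}, and the diagonal action of vacuum matrix
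elements on such a basis is familiar from \cite{MauO12}. Writing Bethe vectors as matrix elements is the idea of the (super)trace
formula \cite{TarV07,BelR08,PakRS16}. What we add is a way of carrying out the nested, graded calculation
with one cancellation rule, for an arbitrary monodromy matrix and without constructing the $F$-matrix.

Section~\ref{S-model} fixes the setting, and section~\ref{S-main} states the result.
Section~\ref{S-aux} develops the linear algebra of the auxiliary spaces. In section~\ref{S-prod} we diagonalize $M$ and relate it to Bethe vectors.
Section~\ref{S-HC} evaluates the components of the eigenvectors and completes the proof. Two known domain wall partition functions
are rederived in appendix~\ref{A-DW}.

\section{Description of the model\label{S-model}}

\subsection{$\mathfrak{gl}(2|1)$-based models}

Fix a constant $c\ne0$ and put
\begin{equation}
g(u,v)=\frac{c}{u-v},\qquad f(u,v)=\frac{u-v+c}{u-v},\qquad h(u,v)=\frac{f(u,v)}{g(u,v)}=\frac{u-v+c}{c}.
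\end{equation}
Let $V=\mathbb{C}^{2|1}$ have the basis $e_1,e_2,e_3$ with parities $[1]=[2]=0$, $[3]=1$. All tensor products are graded. Let
$P(e_i\otimes e_j)=(-1)^{[i][j]}e_j\otimes e_i$. The matrix $R(u,v)=\mathbb{I}+g(u,v)P$ solves the Yang--Baxter equation.

The entries of the monodromy matrix $T(u)=\sum e_{ij}\otimes T_{ij}(u)$ are operators of parity $[i]+[j]$ in a space $\mathcal H$. They obey
\begin{equation}\label{RTT}
R(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u,v),
\end{equation}
where the subscript of $T$ refers to a copy of $V$. We assume that there are a pseudovacuum and a dual pseudovacuum with $\langle0|0\rangle=1$ and
\begin{equation}\label{vac}
T_{ij}(u)|0\rangle=\delta_{ij}\lambda_i(u)|0\rangle,\qquad
\langle0|T_{ji}(u)=\delta_{ij}\lambda_i(u)\langle0|,\qquad i\ge j.
\end{equation}
The functions $\lambda_i$ are not specified. We set $r_1=\lambda_1/\lambda_2$ and $r_3=\lambda_3/\lambda_2$.

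\subsection{Notation}

We follow the conventions of \cite{HutLPRS16}. A bar denotes a set of parameters, $\{\bu,\bv\}$ is a union,
$\bu_j=\bu\setminus\{u_j\}$, and $\bu\Rightarrow\{\bu_{\so},\bu_{\st}\}$ is a partition into disjoint subsets.
Parameters are generic: their differences avoid $0$ and $\pm c$, and $\lambda_2$ does not vanish on them.
A set in an argument of $g$, $f$, $h$, $\lambda_i$, $r_i$ or of an even operator $T_{ij}$ means the product over this set.
For the odd operators ($i=1,2$) the symmetric products are
\begin{equation}\label{oddT}
\bT_{i3}(\bv)=\frac{T_{i3}(v_1)\cdots T_{i3}(v_n)}{\prod_{j<k}h(v_k,v_j)},\qquad
\bT_{3i}(\bv)=\frac{T_{3i}(v_1)\cdots T_{3i}(v_n)}{\prod_{j<k}h(v_j,v_k)}.
\end{equation}
Put $\Delta'(\bx)=\prod_{j<k}g(x_j,x_k)$ and $\Delta(\bx)=\prod_{j>k}g(x_j,x_k)$. For $\#\bx=\#\bt=n$, Izergin's determinant is
\begin{equation}\label{K}
K_n(\bx|\bt)=\Delta'(\bx)\Delta(\bt)\,h(\bx,\bt)\det_n\left(\frac{g(x_j,t_k)}{h(x_j,t_k)}\right).
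\end{equation}
It is symmetric in $\bx$ and in $\bt$. Note that $\Delta'(\bx)\Delta(\bt)=\Delta(\bx)\Delta'(\bt)$.

\subsection{Bethe vectors}

For $\#\bu=a$ and $\#\bv=b$ we define Bethe vectors and their duals by the explicit formulas used in \cite{HutLPRS16}:
\begin{align}
\mathbb{B}_{a,b}(\bu;\bv)&=\sum \frac{K_n(\bv_{\so}|\bu_{\so})f(\bu_{\so},\bu_{\st})g(\bv_{\st},\bv_{\so})}
{\lambda_2(\bv)\lambda_2(\bu_{\st})f(\bv,\bu)}\,\bT_{13}(\bv_{\so})\bT_{23}(\bv_{\st})T_{12}(\bu_{\st})|0\rangle,\label{B}\\
\mathbb{C}_{a,b}(\bu;\bv)&=(-1)^{\frac{b^2-b}2}\sum \frac{K_n(\bv_{\so}|\bu_{\so})f(\bu_{\so},\bu_{\st})g(\bv_{\st},\bv_{\so})}
{\lambda_2(\bv)\lambda_2(\bu_{\st})f(\bv,\bu)}\,\langle0|T_{21}(\bu_{\st})\bT_{32}(\bv_{\st})\bT_{31}(\bv_{\so}).\label{C}
\end{align}
Both sums run over $\bu\Rightarrow\{\bu_{\so},\bu_{\st}\}$ and $\bv\Rightarrow\{\bv_{\so},\bv_{\st}\}$ with
$\#\bu_{\so}=\#\bv_{\so}=n$, for all possible $n$.

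\section{General form of the scalar product\label{S-main}}

Let $\#\bt=\#\bx=a$, $\#\bs=\#\by=b$ and $\bw=\{\bx,\bs\}$. Define
\begin{equation}\label{Zdet}
Z_{a,b}(\bt;\bx|\bs;\by)=h(\bw,\bt)\,\Delta(\bw)\Delta'(\bt)\Delta'(\by)\,
\det_{a+b}\left(\frac{g(w_j,t_k)}{h(w_j,t_k)}\;\middle|\;g(w_j,y_l)\frac{h(w_j,\bx)}{h(w_j,\bt)}\right),
\end{equation}
where $j$ labels the rows, $k$ the first $a$ columns, and $l$ the last $b$ columns.

\begin{prop}[\cite{HutLPRS16}]\label{P-main}
The scalar product $S_{a,b}=\mathbb{C}_{a,b}(\buc;\bvc)\,\mathbb{B}_{a,b}(\bub;\bvb)$ is given by
\begin{multline}\label{main}
S_{a,b}=\sum r_1(\buc_{\st})r_1(\bub_{\so})r_3(\bvc_{\st})r_3(\bvb_{\so})\,
f(\buc_{\so},\buc_{\st})f(\bub_{\st},\bub_{\so})\,g(\bvc_{\so},\bvc_{\st})g(\bvb_{\st},\bvb_{\so})\\
\times\frac{f(\bvc_{\so},\buc_{\so})f(\bvb_{\st},\bub_{\st})}{f(\bvc,\buc)f(\bvb,\bub)}\;
Z_{a-k,n}(\buc_{\st};\bub_{\st}|\bvc_{\so};\bvb_{\so})\;Z_{k,b-n}(\bub_{\so};\buc_{\so}|\bvb_{\st};\bvc_{\st}).
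\end{multline}
The sum runs over the partitions of each of $\buc,\bub,\bvc,\bvb$ into two subsets with
$\#\buc_{\so}=\#\bub_{\so}=k$ and $\#\bvc_{\so}=\#\bvb_{\so}=n$, where $0\le k\le a$ and $0\le n\le b$.
\end{prop}

The term $k=0$, $n=b$ identifies \eqref{Zdet} as the highest coefficient. Thus the statement comprises
propositions 4.1 and 4.2 of \cite{HutLPRS16} and the determinant of section 6.1 there.

We will meet $Z_{a,b}$ as its Laplace expansion along the first $a$ columns. This is a sum over
$\bw\Rightarrow\{\bw_{\so},\bw_{\st}\}$ with $\#\bw_{\so}=a$. The Laplace sign turns $\Delta(\bw)$ into
$\Delta(\bw_{\so})\Delta(\bw_{\st})g(\bw_{\st},\bw_{\so})$. The first minor is given by \eqref{K}, and the second by Cauchy's formula
$\Delta(\bz)\Delta'(\by)\det g(z_j,y_l)=g(\bz,\by)$. Hence
\begin{equation}\label{Zsum}
Z_{a,b}(\bt;\bx|\bs;\by)=\sum K_a(\bw_{\so}|\bt)\,g(\bw_{\st},\by)\,h(\bw_{\st},\bx)\,g(\bw_{\st},\bw_{\so}).
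\end{equation}

\section{The auxiliary space\label{S-aux}}

\subsection{Words and the exchange rule}

Given a set $\bw$ of $N$ parameters, take a copy of $V^{\otimes N}$ for each ordering of $\bw$. Suppose that $u$ immediately precedes $v$
in some ordering. We identify its copy with the copy in which $u$ and $v$ are interchanged, by applying
\begin{equation}
\check R(u,v)=\frac{PR(u,v)}{f(u,v)}=\frac{P}{f(u,v)}+\frac{\mathbb I}{h(u,v)}
\end{equation}
to the two corresponding factors. These identifications are consistent, by the Yang--Baxter equation and
$\check R(v,u)\check R(u,v)=\mathbb I$. We obtain one space $W(\bw)$ of dimension $3^N$, with a basis for every ordering.

A {\it word} is an expression $A=i_1^{w_1}\cdots i_N^{w_N}$. It specifies an ordering of $\bw$ and a {\it color} $i_k\in\{1,2,3\}$ for each parameter.
Let $|A)$ be the vector $e_{i_1}\otimes\dots\otimes e_{i_N}$ of the corresponding copy. Let $(A|$ be the element of the dual basis, so that
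$(A|B)=\delta_{AB}$ for words with the same ordering. Different orderings are related by the {\it exchange rule}
\begin{equation}\label{exch}
\begin{aligned}
|\cdots i^uj^v\cdots)&=\frac{(-1)^{[i][j]}}{f(u,v)}\,|\cdots j^vi^u\cdots)+\frac1{h(u,v)}\,|\cdots i^vj^u\cdots),\\
(\cdots j^vi^u\cdots|&=\frac{(-1)^{[i][j]}}{f(u,v)}\,(\cdots i^uj^v\cdots|+\frac1{h(u,v)}\,(\cdots j^ui^v\cdots|.
\end{aligned}
\end{equation}
In the first term the two parameters keep their colors, and in the second they trade them.
Three properties of the overlaps $(A|B)$ can be read off from \eqref{exch}.
\begin{itemize}
\item {\it Conservation.} $(A|B)=0$ unless each color occurs equally often in $A$ and $B$.
\item {\it Locality.} Linear relations between words remain valid inside longer words. In particular,
$(AA'|BB')=(A|B)(A'|B')$ if $A$ and $B$ have the same set of parameters.
\item {\it Reflection.} The two lines of \eqref{exch} are mirror images. Hence a linear relation between vectors, read backwards,
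is a relation between covectors, and conversely. In particular, $(A|B)=(B^{\rm r}|A^{\rm r})$, where ${\rm r}$ reverses a word.
\end{itemize}

For equal colors \eqref{exch} gives $|i^ui^v)=|i^vi^u)$ if $i=1,2$, and $h(u,v)|3^u3^v)=h(v,u)|3^v3^u)$. We therefore define
{\it blocks} by $i^{\by}=i^{y_1}\cdots i^{y_n}$ for $i=1,2$, and
\begin{equation}\label{block}
|\cdots3^{\by}\cdots)=\frac{|\cdots3^{y_1}\cdots3^{y_n}\cdots)}{\prod_{j<k}h(y_k,y_j)},\qquad
(\cdots3^{\by}\cdots|=\frac{(\cdots3^{y_1}\cdots3^{y_n}\cdots|}{\prod_{j<k}h(y_j,y_k)}.
\end{equation}
Every block is symmetric in its parameters, and reflection takes blocks to blocks. The denominators in \eqref{block} are those of \eqref{oddT}.
By definition,
\begin{equation}\label{split}
|3^{\{\by,\bz\}})=\frac{|3^{\by}3^{\bz})}{h(\bz,\by)},\qquad
(3^{\{\by,\bz\}}|=\frac{(3^{\by}3^{\bz}|}{h(\by,\bz)},\qquad
(3^{\by}|3^{\by})=\frac1{h(\by,\by)}.
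\end{equation}

\subsection{Overlaps}

Our main tool is the following rule for canceling a block.

\begin{lemma}\label{L-cancel}
Let $A$ be a word with the set of parameters $\bal$ in which the color $i$ does not occur. Put $\kappa=1$ for $i=1,2$ and
$\kappa=1/h(\bz,\bz)$ for $i=3$. Then
\begin{equation}\label{cancel}
\begin{aligned}
(i^{\bz}X|A\,i^{\bz}\,Y)&=\frac{\kappa\,(X|AY)}{f(\bal,\bz)},&\qquad
(A\,i^{\bz}X|i^{\bz}\,Y)&=\frac{\kappa\,(AX|Y)}{f(\bz,\bal)},\\
(X\,i^{\bz}A|Y\,i^{\bz})&=\frac{\kappa\,(XA|Y)}{f(\bal,\bz)},&
(X\,i^{\bz}|Y\,i^{\bz}A)&=\frac{\kappa\,(X|YA)}{f(\bz,\bal)}.
\end{aligned}
\end{equation}
Moreover, $(i^zX|A\,j^z\,Y)=0$ for $j\ne i$.
\end{lemma}

\begin{proof}
Move one parameter $z$ through $A$ to the end of the word by \eqref{exch}. By locality it must arrive with the color $i$.
It cannot acquire this color from $A$, so it must start with the color $i$ and keep it at every exchange. Thus only the first term of
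\eqref{exch} contributes, and its sign is $+$ because the two colors differ. Repeat this for each $z\in\bz$.
The factor $\kappa$ comes from \eqref{block}.
\end{proof}

To a partition $\pi:\bw\Rightarrow\{\bet,\bz,\bxi\}$ we assign
\begin{equation}\label{pi}
|\pi)=|3^{\bxi}\,2^{\bz}\,1^{\bet}),\qquad (\pi|=(1^{\bet}\,2^{\bz}\,3^{\bxi}|,\qquad
\mu_\pi=f(\bxi,\bz)f(\bxi,\bet)f(\bz,\bet)h(\bxi,\bxi).
\end{equation}

\begin{lemma}\label{L-basis}
We have $(\pi|\pi')=\delta_{\pi\pi'}/\mu_\pi$. Consequently, $\sum_\pi\mu_\pi|\pi)(\pi|$ is the identity operator of $W(\bw)$.
\end{lemma}

\begin{proof}
Suppose that $(\pi|\pi')\ne0$. Any element of $\bet$ can be put first in $(\pi|$. By the last assertion of lemma~\ref{L-cancel} it has color $1$ in $|\pi')$.
Conservation then gives $\bet=\bet'$, and we may cancel $1^{\bet}$. The same argument now gives $\bz=\bz'$, so $\pi=\pi'$.
In $(\pi|\pi)$, canceling $1^{\bet}$ gives $1/f(\{\bxi,\bz\},\bet)$, canceling $2^{\bz}$ gives $1/f(\bxi,\bz)$, and $1/h(\bxi,\bxi)$ remains.
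Finally, the number of partitions is $3^N=\dim W(\bw)$.
\end{proof}

We also need the overlaps below, which involve two colors only. They are the domain wall partition functions of $\mathfrak{gl}(2)$ \cite{Kor82,Ize87}
and $\mathfrak{gl}(1|1)$ \cite{ZhaZ07}. A proof is included in appendix~\ref{A-DW}.

\begin{lemma}\label{L-DW}
For disjoint sets $\bx$ and $\bt$ of cardinality $n$,
\begin{equation}\label{DW2}
(2^{\bt}1^{\bx}|2^{\bx}1^{\bt})=(1^{\bt}2^{\bx}|1^{\bx}2^{\bt})=\frac{K_n(\bx|\bt)}{f(\bx,\bt)}.
\end{equation}
For two partitions $\{\bs,\bx\}$ and $\{\by,\bz\}$ of one set, with $\#\bs=\#\by$,
\begin{equation}\label{DW11}
(3^{\bs}\,i^{\bx}|3^{\by}\,i^{\bz})=\frac1{h(\by,\bs)},\qquad i=1,2.
\end{equation}
\end{lemma}

\section{Product of monodromy matrices\label{S-prod}}

Relation \eqref{RTT} says that $\check R(u,v)T_1(u)T_2(v)=T_1(v)T_2(u)\check R(u,v)$. Therefore
\begin{equation}
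\TT=T_1(w_1)\cdots T_N(w_N)
\end{equation}
is an operator in $W(\bw)\otimes\mathcal H$ that does not depend on the ordering of $\bw$. Its matrix elements are the operators in $\mathcal H$
defined by $\TT\bigl(|B)\otimes\psi\bigr)=\sum_A|A)\otimes(A|\TT|B)\psi$, where $A$ runs over the words with any one ordering.
For two words with the same ordering, the sign rule of the graded tensor product gives
\begin{equation}\label{entries}
\begin{gathered}
(i_1^{w_1}\cdots i_N^{w_N}|\TT|j_1^{w_1}\cdots j_N^{w_N})=(-1)^{\epsilon}\,T_{i_1j_1}(w_1)\cdots T_{i_Nj_N}(w_N),\\
\epsilon=\sum_k\bigl([i_k]+[j_k]\bigr)\bigl([j_k]+[i_{k+1}]+\dots+[i_N]\bigr).
\end{gathered}
\end{equation}
Expanding $|B)$ and $|B')$ in the orderings of $A$ and $A'$, we deduce that
\begin{equation}\label{concat}
(A|\TT|B)\,(A'|\TT|B')=(AA'|\TT|BB')\qquad\text{if the color $3$ does not occur in $A'$.}
\end{equation}

\subsection{Vacuum expectation value}

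Let $M$ be the operator in $W(\bw)$ with the matrix elements $(A|M|B)=\langle0|\,(A|\TT|B)\,|0\rangle$.

\begin{prop}\label{P-M}
The vectors \eqref{pi} are eigenvectors of $M$:
\begin{equation}
M|\pi)=\lambda_1(\bet)\lambda_2(\bz)\lambda_3(\bxi)\,|\pi).
\end{equation}
\end{prop}

\begin{proof}
First let $|\pi)=|2^{\bw})$. This vector has the same form in all orderings, so $(\pi'|M|2^{\bw})$ can be read off from \eqref{entries}.
If $\pi'$ uses the color $1$, the product begins with $\langle0|T_{12}=0$. If $\pi'$ uses the color $3$, it ends with $T_{32}|0\rangle=0$.
By lemma~\ref{L-basis}, $M|2^{\bw})=\lambda_2(\bw)|2^{\bw})$.

For general $\pi$ use the ordering $(\bxi,\bz,\bet)$. In each component of $M|\pi)$ the operators $T_{i3}$ stand on the left,
the operators $T_{i2}$ in the middle, and the operators $T_{i1}$ on the right. By \eqref{vac}, each operator of the left group gives $\delta_{i3}\lambda_3$,
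and each operator of the right group gives $\delta_{i1}\lambda_1$. By the first case, each operator of the middle group then gives $\delta_{i2}\lambda_2$.
Only the diagonal component survives, and for it $\epsilon=0$.
\end{proof}

\subsection{Bethe vectors as matrix elements}

The next statement is a form of the supertrace formula \cite{BelR08,PakRS16}. We check it directly against \eqref{B} and \eqref{C}.

\begin{prop}\label{P-BV}
In terms of $\TT$ for the set $\{\bu,\bv\}$,
\begin{equation}\label{BVT}
\mathbb{B}_{a,b}(\bu;\bv)=(-1)^b\,\frac{(1^{\bu}2^{\bv}|\TT|3^{\bv}2^{\bu})\,|0\rangle}{\lambda_2(\bu)\lambda_2(\bv)},\qquad
\mathbb{C}_{a,b}(\bu;\bv)=\frac{\langle0|\,(2^{\bu}3^{\bv}|\TT|2^{\bv}1^{\bu})}{\lambda_2(\bu)\lambda_2(\bv)}.
\end{equation}
\end{prop}

\begin{proof}
Put $\bv$ before $\bu$ and apply lemma~\ref{L-basis} in each factor of $W(\bv)\otimes W(\bu)$:
\begin{equation}\label{expand}
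(1^{\bu}2^{\bv}|=\sum f(\bv_{\st},\bv_{\so})f(\bu_{\so},\bu_{\st})\,
(1^{\bu}2^{\bv}|2^{\bv_{\st}}1^{\bv_{\so}}2^{\bu_{\so}}1^{\bu_{\st}})\;(1^{\bv_{\so}}2^{\bv_{\st}}1^{\bu_{\st}}2^{\bu_{\so}}|.
\end{equation}
By conservation the color $3$ is absent and $\#\bu_{\so}=\#\bv_{\so}=n$. In the overlap cancel $2^{\bv_{\st}}$ on the left and then
$1^{\bu_{\st}}$ on the right. By \eqref{DW2} it equals
\[
\frac{(1^{\bu_{\so}}2^{\bv_{\so}}|1^{\bv_{\so}}2^{\bu_{\so}})}{f(\bv_{\st},\bu)f(\bv_{\so},\bu_{\st})}
=\frac{K_n(\bv_{\so}|\bu_{\so})}{f(\bv,\bu)}.
\]
Next, \eqref{split} and \eqref{entries} give
\begin{align*}
(1^{\bv_{\so}}2^{\bv_{\st}}1^{\bu_{\st}}2^{\bu_{\so}}|\TT|3^{\bv}2^{\bu})
&=\frac{(-1)^b}{h(\bv_{\st},\bv_{\so})}\,\bT_{13}(\bv_{\so})\bT_{23}(\bv_{\st})T_{12}(\bu_{\st})T_{22}(\bu_{\so}),\\
(2^{\bu}3^{\bv}|\TT|2^{\bu_{\so}}1^{\bu_{\st}}2^{\bv_{\st}}1^{\bv_{\so}})
&=\frac{(-1)^{\frac{b^2-b}2}}{h(\bv_{\st},\bv_{\so})}\,T_{22}(\bu_{\so})T_{21}(\bu_{\st})\bT_{32}(\bv_{\st})\bT_{31}(\bv_{\so}).
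\end{align*}
Insert \eqref{expand} into the first formula \eqref{BVT}, and its reflection into the second.
Since $f/h=g$ and $T_{22}$ acts on both vacua as $\lambda_2$, we get \eqref{B} and \eqref{C} term by term.
\end{proof}

\section{Highest coefficient and the sum formula\label{S-HC}}

\subsection{The highest coefficient as an overlap}

The following calculation is the graded counterpart of the $\mathfrak{gl}(3)$ evaluation in \cite{Whe12,BelPRS12}.

\begin{prop}\label{P-Z}
Let $\#\bt=\#\bx=a$, $\#\bs=\#\by=b$ and $\bw=\{\bx,\bs\}$. Then
\begin{equation}\label{Zover}
(2^{\bt}\,3^{\bs}\,1^{\bx}\,2^{\by}|3^{\by}\,2^{\bw}\,1^{\bt})=
\frac{(-1)^b\,Z_{a,b}(\bt;\bx|\bs;\by)}{f(\by,\bw)f(\by,\bt)f(\bw,\bt)}.
\end{equation}
\end{prop}

\begin{proof}
Expand the two middle blocks of the covector by lemma~\ref{L-basis} and \eqref{DW11}:
\begin{equation}\label{middle}
(3^{\bs}1^{\bx}|=\sum\frac{f(\bw_{\st},\bw_{\so})h(\bw_{\st},\bw_{\st})}{h(\bw_{\st},\bs)}\,(1^{\bw_{\so}}3^{\bw_{\st}}|
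=\sum g(\bw_{\st},\bw_{\so})h(\bw_{\st},\bx)\,(1^{\bw_{\so}}3^{\bw_{\st}}|,
\end{equation}
where $\bw\Rightarrow\{\bw_{\so},\bw_{\st}\}$ and $\#\bw_{\so}=a$. It remains to compute
\[
Q=(2^{\bt}1^{\bw_{\so}}\cdot3^{\bw_{\st}}2^{\by}\,|\,3^{\by}2^{\bw_{\so}}\cdot2^{\bw_{\st}}1^{\bt}).
\]
The dots divide each word into halves. Interchange the two sets of parameters within each half by \eqref{exch}.
The covector is then expanded in the ordering $(\bw_{\so},\bt,\by,\bw_{\st})$, and the vector in the ordering $(\bw_{\so},\by,\bt,\bw_{\st})$.

By locality, each element of $\bw_{\so}$ must now have the same color on both sides. This color belongs to $\{1,2\}$ in the covector and to $\{2,3\}$ in the vector,
so it is $2$. In the same way $\bw_{\st}$ has color $2$. Conservation thus leaves one term from each half. Its coefficient is given by
lemma~\ref{L-DW} for the covectors and by lemma~\ref{L-cancel} for the vectors:
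\begin{align*}
(2^{\bt}1^{\bw_{\so}}|&\to\frac{K_a(\bw_{\so}|\bt)}{f(\bw_{\so},\bt)}\,(2^{\bw_{\so}}1^{\bt}|,&
(3^{\bw_{\st}}2^{\by}|&\to\frac{h(\by,\by)}{h(\by,\bw_{\st})}\,(3^{\by}2^{\bw_{\st}}|,\\
|3^{\by}2^{\bw_{\so}})&\to\frac{1}{f(\by,\bw_{\so})}\,|2^{\bw_{\so}}3^{\by}),&
|2^{\bw_{\st}}1^{\bt})&\to\frac{1}{f(\bw_{\st},\bt)}\,|1^{\bt}2^{\bw_{\st}}).
\end{align*}
The remaining overlap is $(1^{\bt}3^{\by}|3^{\by}1^{\bt})=1/\bigl(f(\by,\bt)h(\by,\by)\bigr)$, by lemma~\ref{L-basis}. As
$1/h(\by,\bw_{\st})=(-1)^bg(\bw_{\st},\by)/f(\by,\bw_{\st})$, we find
\[
Q=\frac{(-1)^b\,K_a(\bw_{\so}|\bt)\,g(\bw_{\st},\by)}{f(\by,\bw)f(\by,\bt)f(\bw,\bt)}.
\]
Summing with the coefficients \eqref{middle} and comparing with \eqref{Zsum} gives \eqref{Zover}.
\end{proof}

\subsection{Proof of proposition~\ref{P-main}}

By proposition~\ref{P-BV} and \eqref{concat}, the scalar product is a matrix element of $M$ for the set of all Bethe parameters:
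\begin{equation}
S_{a,b}=(-1)^b\,\frac{(2^{\buc}3^{\bvc}1^{\bub}2^{\bvb}|M|2^{\bvc}1^{\buc}3^{\bvb}2^{\bub})}
{\lambda_2(\buc)\lambda_2(\bvc)\lambda_2(\bub)\lambda_2(\bvb)}.
\end{equation}
Insert the identity operator of lemma~\ref{L-basis} to the right of $M$, apply proposition~\ref{P-M}, and reflect the second overlap. This gives
\begin{equation}\label{spectral}
S_{a,b}=(-1)^b\sum_\pi r_1(\bet)\,r_3(\bxi)\,\mu_\pi\,L_\pi\,L'_\pi,
\end{equation}
where $\pi$ runs over the partitions $\{\buc,\bub,\bvc,\bvb\}\Rightarrow\{\bet,\bz,\bxi\}$ and
\[
L_\pi=(2^{\buc}3^{\bvc}1^{\bub}2^{\bvb}|3^{\bxi}2^{\bz}1^{\bet}),\qquad
L'_\pi=(2^{\bub}3^{\bvb}1^{\buc}2^{\bvc}|3^{\bxi}2^{\bz}1^{\bet}).
\]
We show that \eqref{spectral} and \eqref{main} agree term by term.

An element of $\bxi\cap\buc$ can be put first in both words of $L_\pi$, where it has different colors. Hence $L_\pi=0$ unless
$\bxi\cap\buc=\emptyset$. The right ends of the words likewise require $\bet\cap\bvb=\emptyset$. The factor $L'_\pi$ requires
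$\bxi\cap\bub=\bet\cap\bvc=\emptyset$, and conservation gives $\#\bet=a$, $\#\bxi=b$. The remaining partitions are exactly
\[
\bet=\{\buc_{\st},\bub_{\so}\},\qquad \bxi=\{\bvc_{\st},\bvb_{\so}\},
\]
with the cardinalities prescribed in \eqref{main}. Fix one of them and abbreviate
\[
(\bt,\bx,\bs,\by)=(\buc_{\st},\bub_{\st},\bvc_{\so},\bvb_{\so}),\qquad
(\bt',\bx',\bs',\by')=(\bub_{\so},\buc_{\so},\bvb_{\st},\bvc_{\st}),\qquad \bw=\{\bx,\bs\}.
\]
Then $\bet=\{\bt,\bt'\}$ and $\bxi=\{\by,\by'\}$, and interchanging primed and unprimed sets turns $L_\pi$ into $L'_\pi$. By \eqref{split},
\[
L_\pi=\frac{(2^{\bx'}2^{\bt}\;3^{\by'}3^{\bs}\;1^{\bx}1^{\bt'}\,2^{\by}2^{\bs'}\,|\,3^{\by'}3^{\by}\;2^{\bx'}2^{\bw}2^{\bs'}\,1^{\bt}1^{\bt'})}
{h(\by',\bs)\,h(\by,\by')}.
\]
Cancel $2^{\bx'}$ and then $3^{\by'}$ on the left. Cancel $2^{\bs'}$ and then $1^{\bt'}$ on the right. What remains is the overlap \eqref{Zover}, so
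\begin{equation}
L_\pi=\frac{1}{h(\by',\bs)h(\bxi,\by')\,f(\bxi,\bx')f(\by',\bt)f(\bs',\bet)f(\by,\bt')}\cdot
\frac{(-1)^n\,Z_{a-k,n}(\bt;\bx|\bs;\by)}{f(\by,\bw)f(\by,\bt)f(\bw,\bt)}.
\end{equation}
Write $\mu_\pi=\nu\nu'$, where
\[
\nu=f(\bxi,\bx')f(\bxi,\bs)\,f(\bxi,\bt)\,f(\bs',\bet)f(\bx,\bet)\,h(\bxi,\by')
\]
and $\nu'$ is obtained by interchanging primed and unprimed sets. Then
\begin{equation}\label{halves}
\begin{aligned}
\nu L_\pi&=(-1)^n\,\frac{f(\bx,\bt')\,g(\by',\bs)}{f(\by,\bub)f(\bs,\bt)}\;Z_{a-k,n}(\bt;\bx|\bs;\by),\\
\nu' L'_\pi&=(-1)^{b-n}\,\frac{f(\bx',\bt)\,g(\by,\bs')}{f(\by',\buc)f(\bs',\bt')}\;Z_{k,b-n}(\bt';\bx'|\bs';\by').
\end{aligned}
\end{equation}
Multiply these two lines. Their signs cancel the factor $(-1)^b$ in \eqref{spectral}. Each product of $g$-functions has $n(b-n)$ factors, so
$g(\by',\bs)g(\by,\bs')=g(\bs,\by')g(\bs',\by)$. The denominators combine as
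\[
f(\by',\buc)f(\bs,\bt)=\frac{f(\bvc,\buc)}{f(\bvc_{\so},\buc_{\so})},\qquad
f(\by,\bub)f(\bs',\bt')=\frac{f(\bvb,\bub)}{f(\bvb_{\st},\bub_{\st})}.
\]
Thus the term of \eqref{spectral} labeled by $\pi$ equals the corresponding term of \eqref{main}. \qed

\section*{Conclusion}

Each feature of the formula of \cite{HutLPRS16} has a direct origin in this proof. The partitions label eigenvectors of $M$, and
the products of $r_1$ and $r_3$ are its normalized eigenvalues. The coefficients are bilinear because the projectors $\mu_\pi|\pi)(\pi|$ have rank one.
The highest coefficient is a sum of products of three two-color overlaps. Two of them involve the odd color and factorize, which
makes this sum a Laplace expansion.

The argument works within one given model and never varies the functions $\lambda_i$. We have treated $\mathfrak{gl}(2|1)$ only,
and make no claim to simplify the higher-rank results of \cite{HutLPRS17}.

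\appendix

\section{Domain wall partition functions\label{A-DW}}

We prove lemma~\ref{L-DW} by the interpolation argument of Korepin and Izergin \cite{Kor82,Ize87}.
Let $i\in\{1,2\}$ and $j\ne i$. For disjoint sets of cardinality $n$ put $D_n(\bx|\bt)=(j^{\bt}\,i^{\bx}|j^{\bx}\,i^{\bt})$. We claim that
\begin{equation}\label{Dn}
D_n(\bx|\bt)=\frac{K_n(\bx|\bt)}{f(\bx,\bt)}\quad(j\ne3),\qquad\qquad D_n(\bx|\bt)=\frac1{h(\bx,\bt)}\quad(j=3).
\end{equation}
Both sides are symmetric in $\bt$ and equal $1$ for $n=0$. By induction on $n$ and interpolation in $x_n$ at the $n$ points $\bt$,
it suffices to check that both sides have the following two properties.
\begin{itemize}
\item[(i)] They become polynomials in $x_n$ of degree less than $n$ after multiplication by $h(x_n,\bt)$ if $j\ne3$,
and by $h(x_n,\bt)h(x_n,\bx_n)$ if $j=3$.
\item[(ii)] At $x_n=t_1$ they reduce to the same expression for the sets $\bx_n$, $\bt_1$, divided by $h(\bx_n,t_1)h(t_1,\bt_1)$ if $j=3$.
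\end{itemize}

To compute $D_n$ we exchange every $x_k$ once with every $t_l$. After multiplication by $h(x_k,t_l)$, the two coefficients in \eqref{exch}
are $\pm(x_k-t_l)/c$ and $1$. The parameter $x_n$ has to change its color, so at least one of its $n$ exchanges uses the second coefficient.
Together with the normalization \eqref{block}, this gives (i).

Overlaps are regular at $x_n=t_1$, where the exchange of these two parameters has the coefficients $0$ and $1$. It then turns $|j^{\bx}\,i^{\bt})$ into
$|j^{\{t_1,\bx_n\}}\,i^{\{\bt_1,x_n\}})$. Put $t_1$ first and $x_n$ last in both words. Locality and \eqref{split} give (ii).

For $1/h(\bx,\bt)$ both properties are clear. For the other expression, \eqref{K} gives
\[
h(\bx,\bt)\frac{K_n(\bx|\bt)}{f(\bx,\bt)}=\Delta'(\bx)\Delta(\bt)\det_{1\le k,l\le n}\Biggl(\prod_{m\ne l}\frac{h(x_k,t_m)}{g(x_k,t_m)}\Biggr).
\]
This determinant is an antisymmetric polynomial in $\bx$ of degree at most $2n-2$ in $x_n$, which proves (i).
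As $x_n\to t_1$, exactly one entry of the determinant in \eqref{K} is singular. Hence
$K_n(\bx|\bt)\sim g(x_n,t_1)f(\bx_n,t_1)f(x_n,\bt_1)K_{n-1}(\bx_n|\bt_1)$, which proves (ii).

This establishes \eqref{Dn}, that is, \eqref{DW2} and the case $\bs\cap\by=\emptyset$ of \eqref{DW11}. In the general case of \eqref{DW11},
put $\bal=\bs\cap\by$ first and $\bx\cap\bz$ last in both words, and remove them by locality. By \eqref{split} and \eqref{Dn} the overlap equals
\[
\frac1{h(\bal,\bal)\,h(\bal,\bs\setminus\bal)\,h(\by\setminus\bal,\bal)}\cdot\frac1{h(\by\setminus\bal,\bs\setminus\bal)}=\frac1{h(\by,\bs)},
\]
as required. \qed

\end{document}
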